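\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Large deviations for visits to small balls]{Large deviations for the visits of homogeneous flows to small balls}
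\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F10, 37A17. Secondary 37C45, 60G55}
\keywords{Large deviation principle, point process, homogeneous flow, shrinking target, Hausdorff dimension}

\begin{abstract}
We study the point process that records when and where an exponentially mixing, $\Ad$-diagonalizable flow on a finite-volume homogeneous space passes through a small ball. For a non-periodic center we prove two kinds of results. The first is a large deviation principle with the Poisson relative entropy as rate function. It holds whenever the radius tends to zero and the expected number of visits tends to infinity. The second shows that the same rate function, divided by the top Lyapunov exponent, governs the Hausdorff codimension of the set of orbits with an abnormal frequency of visits. For every center, we also find the asymptotic codimension of the set of orbits that miss the ball. This decides a conjecture of Kleinbock and Mirzadeh in the case of balls. The codimension is proportional to the measure of the ball in discrete time, whereas in continuous time it is proportional to the flux through the ball.
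\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with large deviations for the point process formed by the passages of a homogeneous flow through a small ball. Let $G$ be a connected Lie group of dimension $d$ with Lie algebra $\mathfrak g$. Let $\Gamma$ be a lattice in $G$, and let $\mu$ be the invariant probability measure on $X=G/\Gamma$. We fix a right-invariant Riemannian metric on $G$. It induces a norm $|\cdot|$ on $\mathfrak g$, and a distance $\dist$ and a volume $\vol$ on $X$. We consider a flow $g_t=\exp(tY)$, $Y\in\mathfrak g$, under two standing assumptions.
\begin{itemize}
\item[(A1)] The operator $\ad Y$ is diagonalizable over $\mathbb C$, and the largest real part $\lambda$ of its eigenvalues is positive.
\item[(A2)] The flow is exponentially mixing: for some $C,\gamma_0>0$ and some $L^2$-Sobolev norm $\|\cdot\|$,
$$
\Big|\int(\varphi\circ g_t)\,\psi\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\Big|\le Ce^{-\gamma_0t}\|\varphi\|\|\psi\|,\qquad t\ge0 .
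$$
\end{itemize}
Condition (A2) follows from (A1) if $G$ is semisimple with finite center and no compact factors and $\Gamma$ is irreducible; see \cite[Section 1.2]{KM3}. The space $X$ need not be compact. Time runs through a set $\T$, which is either $\Z_+$ or $\R_+$. We are interested in the times $t\in\T$ at which $g_tx$ lies in a ball $B(z,r)$, and in the set
\begin{equation}\label{e:survivor}
\mathcal S_r:=\{x\in X:\ g_tx\notin B(z,r)\ \text{for all } t\in\T\}.
\end{equation}

The visits to small targets are well understood when the observation time is chosen so that their expected number stays bounded. They then have a Poisson limit in a wide range of partially hyperbolic and homogeneous systems \cite{Do,DFL,BG}. Over much longer times, sharp results are available for systems with a transfer operator that has a spectral gap. Keller and Liverani \cite{KL} found the escape rate through a small hole, and Ferguson and Pollicott \cite{FP} found the dimension of the surviving set for conformal repellers.

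Homogeneous flows usually have neutral directions and several expansion rates, and the estimates for them are weaker. Write $\codim=d-\dim$, where $\dim$ is Hausdorff dimension. For compact $X$ and $\T=\R_+$, Kadyrov \cite{Ka} proved that
$$
\codim \mathcal S_r\ge c\,r^d/\log(1/r).
$$
Kleinbock and Mirzadeh extended this bound to holes with compact complement \cite{KM1}. They also proved that the codimension is positive on non-compact irreducible quotients \cite{KM3}, and they estimated from above the dimension of the set of orbits that escape a hole on average \cite{KM4}. An exact asymptotic formula was obtained by Simmons \cite{Si}, following Hensley \cite{He}, for cusp neighborhoods in the space of lattices and the flow with a single expansion rate. On the basis of \cite{FP,Si}, Kleinbock and Mirzadeh conjectured that the codimension is asymptotically proportional to the measure of a small hole; see the concluding remarks of \cite{KM2}, and also those of \cite{KM1}. To our knowledge, not even the order of magnitude of $\codim\mathcal S_r$ was known under (A1) and (A2).

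Our aim is to determine the large deviation behavior of the visits in two settings. In the first, the radius $r$ tends to zero while the expected number $b$ of visits tends to infinity, with no relation between the two speeds. We prove a large deviation principle (LDP) with rate $b$ for the point process of visits. In the second, time tends to infinity first. Abnormal orbits then form a null set, and we compute its codimension to first order in the intensity of the visits. For the set \eqref{e:survivor} we obtain
$$
\codim\mathcal S_r\sim c\,r^{d}\quad(\T=\Z_+),\qquad \codim\mathcal S_r\sim c'r^{d-1}\quad(\T=\R_+),
$$
with explicit constants. So for balls the conjecture is true in discrete time, and it needs a different exponent for the flow.

The method comes from the work of Hirsch, Kang and Owada \cite{HKO} on large $k$-nearest neighbor balls. They cut space into blocks, approximate the rare events in each block by a Poisson process, and show that the boundary strips are exponentially negligible. We carry out this scheme in time. A blockwise argument also underlies \cite{Si}. Our blocks are not independent, so we represent the orbit by a random walk, in the spirit of \cite{SW}, and multiply conditional Laplace functionals (Proposition \ref{p:laplace}). The mean number of visits to a block comes from the effective equidistribution theorem of \cite{KMa,KM1}. Multiple visits are controlled by the fastest expanding direction alone (Lemma \ref{l:fast}). For the lower bound on the dimension, we change the law of the walk in that direction and leave the slower directions almost untouched (Proposition \ref{p:lower}). The approximate squares in McMullen's work \cite{Mc} on self-affine carpets rest on a similar separation of directions.

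We do not treat holes other than balls. At periodic centers we treat the avoidance problem, but not the full LDP.

Section \ref{s:LDP} defines the point process and states the LDP. Section \ref{s:dim} states the results on Hausdorff dimension, and Section \ref{s:proofs} contains the proofs.

\section{Large deviation principle}\label{s:LDP}

Fix $z\in X$. We call $z$ \emph{periodic} if $g_tz=z$ for some $t\in\T\setminus\{0\}$. Let $\mathfrak v:=\mathfrak g$ if $\T=\Z_+$, and let $\mathfrak v$ be the orthogonal complement of $Y$ if $\T=\R_+$. Let $\mathbb B$ be the open unit ball of $\mathfrak v$, and put
$$
\Sigma_r:=\{\exp(rv)z:\ v\in\mathbb B\}.
$$
Up to a relative error $O(r)$ in the radius, $\Sigma_r$ is the ball $B(z,r)$ in discrete time, and its central cross-section in continuous time. A \emph{visit} of $x$ is a time $t\in\T$ with $g_tx\in\Sigma_r$. Its \emph{mark} is the vector $v\in\mathbb B$ with $g_tx=\exp(rv)z$. To first order, the mean number of visits per unit time is
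\begin{equation}\label{e:m}
m_r:=\frac{\omega_d\,r^d}{\vol(X)}\quad(\T=\Z_+),\qquad m_r:=\frac{|Y|\,\omega_{d-1}\,r^{d-1}}{\vol(X)}\quad(\T=\R_+),
\end{equation}
where $\omega_k$ is the volume of the Euclidean unit ball in $\R^k$.

For $N\in\mathbb N$, set $b:=Nm_r$ and $E:=[0,1]\times\overline{\mathbb B}$, and define
$$
\Xi_{r,N}(x):=\sum_{\text{visits } t<N}\delta_{(t/N,\,v_t)},\qquad \cN_r(x,N):=\Xi_{r,N}(x)(E),
$$
where $v_t$ is the mark of the visit $t$. With $x$ distributed according to $\mu$, the process $\Xi_{r,N}$ is a random element of the space $M_+(E)$ of finite measures on $E$, which carries the weak topology.

Let $\nu$ be the uniform probability measure on $E$. The rate function is the relative entropy
$$
\mathcal H(\rho\,|\,\nu):=\int_E\log\frac{d\rho}{d\nu}\,d\rho-\rho(E)+1\quad\text{if }\rho\ll\nu,
$$
with $\mathcal H(\rho\,|\,\nu):=\infty$ otherwise. It is the Legendre transform of
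$$
\Lambda(f):=\int_E(e^f-1)\,d\nu,\qquad f\in C(E).
$$
The two results below are proved in Section \ref{s:proofLDP}.

\begin{theorem}\label{t:LDP}
Let $z$ be non-periodic. Along every sequence $(r,N)$ with $r\to0$ and $b\to\infty$, the measures $\Xi_{r,N}/b$ satisfy an LDP on $M_+(E)$ with rate $b$ and good rate function $\mathcal H(\cdot\,|\,\nu)$.
\end{theorem}

\begin{corollary}\label{c:count}
In the setting of Theorem \ref{t:LDP}, $\cN_r(\cdot,N)/b$ satisfies an LDP on $[0,\infty)$ with rate $b$ and rate function
$$
I(\beta):=\beta\log\beta-\beta+1,\qquad I(0):=1.
$$
\end{corollary}

\section{Large deviations and Hausdorff dimension}\label{s:dim}

We now let $N\to\infty$ before $r\to0$. Define
$$
\mathcal S_r(\beta):=\begin{cases}
\{x:\ \liminf_{N}\cN_r(x,N)/N\le\beta m_r\}&\text{if }0\le\beta\le1,\\
\{x:\ \limsup_{N}\cN_r(x,N)/N\ge\beta m_r\}&\text{if }\beta>1.
\end{cases}
$$
The results of this section are proved in Section \ref{s:proofdim}.

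\begin{theorem}\label{t:dim}
Let $z$ be non-periodic. For every $\beta\ge0$,
$$
\lim_{r\to0}\frac{\codim\mathcal S_r(\beta)}{m_r}=\frac{I(\beta)}{\lambda}.
$$
The same holds if $\liminf$ and $\limsup$ are interchanged in the definition of $\mathcal S_r(\beta)$.
\end{theorem}

Near a periodic point, visits come in clusters. Suppose that $z$ has least period $t_0\in\T$, and let $\Pi:\mathfrak v\to\mathfrak v$ be $\Ad(g_{t_0})$ followed by the orthogonal projection onto $\mathfrak v$. Define the \emph{extremal index}
$$
\theta(z):=\frac{\mathrm{Leb}\{v\in\mathbb B:\ |\Pi^kv|\ge1\text{ for all }k\ge1\}}{\mathrm{Leb}(\mathbb B)}.
$$
For non-periodic $z$, put $\theta(z):=1$. We always have $\theta(z)>0$. Indeed, $\Pi$ is invertible and $|\Pi^kv|\to\infty$ for almost every $v$, so almost every orbit starting in $\mathbb B$ has a last point in $\mathbb B$.

\begin{theorem}\label{t:avoid}
Let $z\in X$ be arbitrary.

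$(i)$ As $r\to0$ and $b\to\infty$,
$$
b^{-1}\log\mu\{x:\ \cN_r(x,N)=0\}\to-\theta(z).
$$

$(ii)$ The set \eqref{e:survivor} satisfies
$$
\lim_{r\to0}\frac{\codim\mathcal S_r}{m_r}=\frac{\theta(z)}{\lambda}.
$$
\end{theorem}

By \eqref{e:m}, part $(ii)$ says that $\codim\mathcal S_r\sim\theta(z)\mu(B(z,r))/\lambda$ in discrete time. In continuous time the codimension is of order $\mu(B(z,r))/r$.

\section{Proofs}\label{s:proofs}

\subsection{Proofs of Theorem \ref{t:LDP} and Corollary \ref{c:count}}\label{s:proofLDP}

We write $C^*$ for a positive constant whose value may change at each occurrence. It may depend on $z$ and on fixed parameters such as $A$, $f$ and $\beta$ below. It does not depend on $r$, $N$, starting points or time indices. The symbols $O$ and $o$ are uniform in the same sense, and $r$ is always small. Put
$$
a:=g_1,\qquad m:=m_r,\qquad \delta:=r^2,\qquad M:=\log(1/r).
$$
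For $V\subset X$, let $V^{\varrho}$ be its open $\varrho$-neighborhood and $V^{-\varrho}:=\{y:B(y,\varrho)\subset V\}$. For a function $\psi$, let $\psi^{+\varrho}(y)$ and $\psi^{-\varrho}(y)$ be its supremum and infimum on $B(y,\varrho)$.

The center $z$ is arbitrary until Proposition \ref{p:block}. If $\T=\R_+$ and $z$ is periodic, we rescale time so that $t_0=2$. This changes neither $m/\lambda$ nor $b$.

In discrete time, set $U:=\Sigma_r$ and $\cC:=\{z\}$. In continuous time, set
$$
U:=\{g_{-t}y:\ 0\le t<1,\ y\in\Sigma_r\},\qquad \cC:=\{g_{-t}z:\ 0\le t\le1\}.
$$
The map $(t,v)\mapsto g_{-t}\exp(v)z$, $v\in\mathfrak v$, gives coordinates near $\cC$; in discrete time we take $t=0$. In these coordinates $\mu$ has density $(1+O(|v|))\,m/\mathrm{Leb}(r\mathbb B)$. A point $x$ has at most one visit in $[s,s+1)$, and it has one exactly when $a^sx\in U$. For each fixed $c>0$,
\begin{equation}\label{e:U}
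\mu(U)=(1+O(r))m,\qquad \mu(U^{c\delta}\setminus U^{-c\delta})=O(rm),\qquad \mu(\cC^{cr})=O(m).
\end{equation}

Let $\mathfrak h\subset\mathfrak g$ be the invariant subspace of $\ad Y$ that belongs to the eigenvalues with positive real part, and let $\lambda_0$ be the smallest of these real parts. Then $H:=\exp\mathfrak h$ is the unstable horospherical group. It is nilpotent, and we give it the induced right-invariant Riemannian metric. For $t\ge0$, the map $g_t$ is $C^*e^{\lambda t}$-Lipschitz on $X$, and $p\mapsto g_{-t}pg_t$ is $C^*e^{-\lambda_0t}$-Lipschitz on $H$.

Let $\mathfrak f\subset\mathfrak h$ belong to the eigenvalues with real part $\lambda$. Since $\lambda$ is maximal, $\exp\mathfrak f$ is central in $H$. We give $\mathfrak f$ a Euclidean norm in which $\Ad(a)$ is $e^\lambda$ times an isometry.

Take independent random variables $q_i\in H$ and $w_i\in\mathfrak f$, $i\ge1$. The $q_i$ have a common smooth density supported near the identity, and the $w_i$ are uniform on a small ball around $0$. Define
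$$
p_i:=\exp(w_i)q_i,\qquad \bar p_n:=(a^{1-n}p_na^{n-1})\cdots(a^{-1}p_2a)\,p_1 .
$$
We take the supports so small that $\bar p_n$ and its limit $\bar p_\infty$ always lie in the ball of radius $1/2$ in $H$. For a starting point $x_0$, the sequence
$$
x_n:=ap_nx_{n-1}=a^n\bar p_nx_0
$$
is a Markov chain that preserves $\mu$. Let $\cF_n:=\sigma(x_0,q_i,w_i:i\le n)$. We write $\P_x,\E_x$ when $x_0=x$, and $\P,\E$ when $x_0$ has law $\mu$.

Put $h(x):=\dist(x,z)$. As $\|\Ad g\|\le e^{C^*\dist(g,e)}$, the injectivity radius at $x$ is at least $e^{-C^*(1+h(x))}$. Hence \cite[Theorem 2.5]{KM1} gives the following statement. There are $c_1\ge1$, $\gamma>0$ and $\ell\in\mathbb N$ such that, whenever $s\ge T(x):=c_1(1+h(x))$,
\begin{equation}\label{e:EEP}
\Big|\int_HF(p)\psi(g_spx)\,dp-\int_HF\,dp\int\psi\,d\mu\Big|\le C^*\|F\|_{C^\ell}\|\psi\|_{C^\ell}\,e^{-\gamma s}.
\end{equation}
Here $F$ is any smooth function supported in the unit ball of $H$, and $\psi$ is any smooth function on $X$ with bounded derivatives along the $G$-action.

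\begin{lemma}\label{l:equi}
Let $x\in X$, and let $s\ge T(x)$ be an integer.

$(i)$ For measurable $\psi$ with $|\psi|\le1$, and for $0<\varrho\le1$ and $n\ge1$,
$$
\int\psi^{-\varrho}d\mu-C^*\varrho^{-\ell}e^{-\gamma s}\le\E_x\psi(a^s\bar p_nx)\le\int\psi^{+\varrho}d\mu+C^*\varrho^{-\ell}e^{-\gamma s}.
$$

$(ii)$ There is a constant $c_2>0$ such that $\mu(h>u)$ and $\P_x(h(x_s)>u)$ are at most $C^*e^{-c_2u}$ for all $u\ge0$.
\end{lemma}

\begin{proof}
$(i)$ Given all variables except $q_1$, the element $\bar p_n$ is a left translate of $q_1$ by an element of a bounded set. So its conditional density has bounded $C^\ell$ norm. Average $\psi^{+\varrho/2}$ against a smooth bump function on the $\varrho/2$-ball of $G$. The result lies between $\psi$ and $\psi^{+\varrho}$ and has $C^\ell$ norm at most $C^*\varrho^{-\ell}$. Now \eqref{e:EEP} gives the upper bound. The lower bound follows by considering $-\psi$.

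$(ii)$ One step of the chain moves a point by at most some constant $c'$. The lower bound in $(i)$, with $x=z$, $n=s$, $\varrho=1$ and $\psi=\one\{h>c's\}$, yields $\mu(h>c's+1)\le C^*e^{-\gamma s}$. This proves the first claim. The upper bound in $(i)$ yields
$$
\P_x(h(x_s)>u)\le\mu(h>u-1)+C^*e^{-\gamma s}.
$$
The left side vanishes unless $u\le h(x)+c's\le(1+c')s$, and the second claim follows.
\end{proof}

We next choose four integers $L_0,L,R,J$, each of order $M$. Let $L_0:=\lceil M/\lambda\rceil$. For $L\ge L_0$ and $j\ge1$, put
$$
y_j:=a^{-L}x_j=a^{j-L}\bar p_jx_0,\qquad \bar y_j:=a^{j-L}\bar p_\infty x_0 .
$$
The sequence $(\bar y_j)$ is a true orbit of $a$, and $y_j$ is an $\cF_j$-measurable approximation of $\bar y_j$. Indeed, $\bar y_j=(a^{-L}pa^L)y_j$ for some $p$ in the unit ball of $H$. We may therefore fix $L$ so that
\begin{equation}\label{e:shadow}
\dist(y_j,\bar y_j)<\delta,\qquad j\ge1.
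\end{equation}
Choose $R$ with $e^{-c_2R/2}\le m^2$. Call $x$ \emph{low} if $h(x)\le R$, and \emph{high} otherwise. By Lemma \ref{l:equi}$(i)$, we can choose $J$ so that $J\ge L+T(x)$ for all low $x$, and so that
\begin{equation}\label{e:one}
\int\psi^{-\delta}d\mu-m^2\le\E_x\psi(y_j)\le\int\psi^{+\delta}d\mu+m^2
\end{equation}
for all low $x$, all $j\ge J$ and all $|\psi|\le1$.

Finally, let $K:=\lceil M^2\rceil$, so that $J/K\to0$ and $rK\to0$. The $k$th \emph{block} is the integer interval $(kK,(k+1)K]$. Its first $J$ indices form its \emph{strip}, and the others form its \emph{interior}. The block is called low or high according to $x_{kK}$.

\begin{lemma}\label{l:high}
The number $D_n$ of high blocks among the blocks $0,\dots,n$ satisfies $\E e^{D_n}\le e^{C^*m^2(n+1)}$.
\end{lemma}

\begin{proof}
Let $\tau_0:=0$ and $\tau_{i+1}:=\tau_i+K\lceil T(x_{\tau_i})/K\rceil$. If $x_{\tau_i}$ is low, then $\tau_{i+1}=\tau_i+K$. Hence $D_n\le\sum_{i=0}^n\zeta_i$, where
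$$
\zeta_i:=\lceil T(x_{\tau_i})/K\rceil\,\one\{h(x_{\tau_i})>R\}\le\big(2+c_2h(x_{\tau_i})/2\big)\one\{h(x_{\tau_i})>R\}.
$$
By Lemma \ref{l:equi}$(ii)$, both $\E e^{\zeta_0}$ and $\E[e^{\zeta_{i+1}}|\cF_{\tau_i}]$ are at most $1+C^*e^{-c_2R/2}\le1+C^*m^2$. Successive conditioning proves the lemma.
\end{proof}

Put $\xi_j:=\one\{y_j\in U^\delta\}$. By \eqref{e:U} and \eqref{e:one}, $\E_x\xi_j=(1+o(1))m$ for low $x$ and $j\ge J$. The next lemma gives cruder bounds, which hold for every starting point and conditionally on all the $q_i$. Let
$$
\mathcal A_j:=\sigma(q_1,q_2,\dots;\ w_i,\ i\le j-L+L_0).
$$

\begin{lemma}\label{l:fast}
For every $x$ there are $\mathcal A_j$-measurable indicators $\chi_j$, $j\ge L$, such that $\xi_j\le\chi_j\le\one\{y_j\in\cC^{C^*r}\}$ and, for $n\ge1$,
$$
\E_x[\chi_j\,|\,q_1,q_2,\dots]\le C^*r,\qquad \E_x[\chi_{j+n}\,|\,\mathcal A_j]\le C^*(r+e^{-\lambda n}).
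$$
\end{lemma}

\begin{proof}
Since $\exp\mathfrak f$ is central in $H$,
$$
y_j=\exp\Big(\sum_{i\le j}\Ad(a^{j-L-i+1})w_i\Big)y_j^\circ,
$$
where $y_j^\circ$ does not depend on the $w_i$. Define $\hat y_j$ by deleting the terms with $i>j-L+L_0$. Then $\hat y_j$ is $\mathcal A_j$-measurable, and $\dist(\hat y_j,y_j)\le C^*e^{-\lambda L_0}\le C^*r$. For a large constant $c_3$, the indicator $\chi_j:=\one\{\hat y_j\in\cC^{c_3r}\}$ therefore satisfies the first claim.

Fix a unit vector $w\in\mathfrak f$. It is not a multiple of $Y$, so the vector field it generates is nowhere zero and nowhere tangent to the compact set $\cC$. Flow-box coordinates show that an orbit segment of $\exp(\R w)$ of unit duration spends time $O(r)$ in $\cC^{c_3r}$. Let $W$ be uniform on the ball of radius $s$ in $\mathfrak f$. Cutting this ball into segments parallel to $w$, we get
\begin{equation}\label{e:cross}
\P\big(\exp(W)y\in\cC^{c_3r}\big)\le C^*r(1+s)/s,\qquad y\in X.
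\end{equation}

For the first estimate, condition on all variables except $w_{j-L+1}$ and use \eqref{e:cross} with $s$ a constant. For the second, condition on all variables except $w_{j-L+L_0+1}$. This variable is independent of $\mathcal A_j$, and it enters $\hat y_{j+n}$ through $\Ad(a^{n-L_0})$. So \eqref{e:cross} applies with $s$ of order $re^{\lambda n}$.
\end{proof}

For the rest of this subsection, $z$ is non-periodic. We first show that a block rarely holds more than one visit.

\begin{proposition}\label{p:block}
Fix $A>0$. Let $\cJ\subset(J,2K]$ be an integer interval with $|\cJ|\le K$, and let $S:=\sum_{j\in\cJ}\xi_j$.

$(i)$ We have $\E_xe^{AS}\le1+C^*r|\cJ|$ for all $x$, and $\E_xe^{AS}\le1+C^*m|\cJ|$ for low $x$.

$(ii)$ For low $x$, we have $\E_x[e^{AS};S\ge2]=o(m|\cJ|)$.
\end{proposition}

\begin{proof}
If $\chi_j=\chi_{j+n}=1$, then $\bar y_j$ and $a^n\bar y_j$ both lie in $\cC^{C^*r}$. Since $z$ is non-periodic, $a^n\cC\cap\cC=\emptyset$ for every $n\ge2$. Hence there is $n_r\to\infty$ such that $\chi_j\chi_{j+n}=0$ whenever $2\le n\le n_r$.

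Let $\sigma_1$ be the first $j\in\cJ$ with $\chi_j=1$, and let $\sigma_{i+1}$ be the first such $j\ge\sigma_i+2$. These are stopping times for $(\mathcal A_j)$. If $V$ of them are finite, then $S\le2V$. By Lemma \ref{l:fast}, the conditional probability that $\sigma_{i+1}<\infty$, given $\mathcal A_{\sigma_i}$, is at most
$$
\eta_r:=C^*\sum_{n_r<n\le K}(r+e^{-\lambda n})\to0 .
$$
Thus
$$
\P_x(V\ge k)\le\eta_r^{k-1}\sum_{j\in\cJ}\E_x\chi_j,\qquad k\ge1 .
$$
Each $\E_x\chi_j$ is at most $C^*r$. For low $x$ it is at most $C^*m$, by \eqref{e:U} and \eqref{e:one}. Summing over $k$ with weights $e^{2Ak}$ proves $(i)$. It also shows that $\E_x[e^{AS};V\ge2]=o(m|\cJ|)$ for low $x$.

If $S\ge2$ and $V=1$, then $S=2$ and $\xi_j=\xi_{j+1}=1$ for some $j\in\cJ$. In that case $ay_j\in U^{C^*\delta}$ by \eqref{e:shadow}. As $U\cap a^{-1}U=\emptyset$, it follows that $y_j\in U^\delta\setminus U^{-C^*\delta}$. By \eqref{e:U} and \eqref{e:one}, this has probability $o(m)$ for each $j$. This proves $(ii)$.
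\end{proof}

Now let $x_0$ have law $\mu$, and let $r\to0$ and $b\to\infty$. We use the blocks $1,\dots,n$, where $n:=\lceil N/K\rceil$. Let $\Delta_1$ and $\Delta_2$ be the sums of the $\xi_j$ over the strips of the odd and of the even blocks. Let $\Delta_3$ be the sum over the interiors of the high blocks. The next proposition shows that
$$
\Delta:=\Delta_1+\Delta_2+\Delta_3+mKD_n
$$
is exponentially negligible.

\begin{proposition}\label{p:negl}
For every $A>0$, we have $\log\E e^{A\Delta}=o(b)$.
\end{proposition}

\begin{proof}
By H\"older's inequality, it suffices to treat the four terms separately. Lemma \ref{l:high} handles the last one, because $mK\to0$.

Let $S_k'$ be the sum over the $k$th strip. It is $\cF_{(k+1)K}$-measurable. Proposition \ref{p:block}$(i)$ and the Markov property give
$$
\E\big[e^{2AS_k'}\,\big|\,\cF_{(k-1)K}\big]\le\exp\big(C^*mJ+C^*rK\,\one\{\text{block }k-1\text{ is high}\}\big).
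$$
Likewise, given $\cF_{kK}$, the sum over the interior of a high block $k$ has exponential moment at most $e^{C^*rK}$. By successive conditioning,
$$
\E\exp\big(2A\Delta_i-C^*mJn-C^*rKD_n\big)\le1,\qquad i=1,2,3.
$$
As $rK\to0$, the Cauchy--Schwarz inequality gives $\E e^{A\Delta_i}\le e^{C^*mJn}(\E e^{D_n})^{1/2}$. This is $e^{o(b)}$, by Lemma \ref{l:high} and $J/K\to0$.
\end{proof}

Call a family $\varphi=(\varphi_j)_{K<j\le K+N}$ of measurable functions, depending on $r$ and $N$, \emph{admissible} if
$$
|\varphi_j|\le C^*\one_{U^\delta},\qquad \int(\varphi_j^{+\delta}-\varphi_j^{-\delta})\,d\mu=o(m).
$$
Set $\varphi_j:=0$ for $j>K+N$, and define
$$
W(\varphi):=\sum_{j>K}\varphi_j(y_j),\qquad \cK(\varphi):=\sum_{j>K}\int(e^{\varphi_j}-1)\,d\mu .
$$

\begin{proposition}\label{p:laplace}
If $\varphi$ is admissible, then $\log\E e^{W(\varphi)}=\cK(\varphi)+o(b)$.
\end{proposition}

\begin{proof}
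Let $W_k$ be the sum of $\varphi_j(y_j)$ over the interior of block $k$ if this block is low, and let $W_k:=0$ otherwise. Consider a low block, and let $S$ be the sum of the $\xi_j$ over its interior. On $\{S\le1\}$ we have
$$
e^{W_k}-1=\sum_j\big(e^{\varphi_j(y_j)}-1\big),
$$
the sum being over the interior. In general, the two sides differ by at most $C^*e^{C^*S}$. Proposition \ref{p:block}$(ii)$ and \eqref{e:one} now give the Poisson approximation
$$
\log\E[e^{W_k}|\cF_{kK}]=\one\{\text{block $k$ is low}\}\sum_{kK<j\le(k+1)K}\int(e^{\varphi_j}-1)\,d\mu+o(mK).
$$
Here we used that $mK\to0$ and that the indices in the strip contribute $O(mJ)$.

The variable $\mathcal M(\varphi):=\prod_{k=1}^ne^{W_k}/\E[e^{W_k}|\cF_{kK}]$ has mean one, and
\begin{equation}\label{e:compare}
\big|W(\varphi)-\cK(\varphi)-\log\mathcal M(\varphi)\big|\le C^*\Delta+o(b).
\end{equation}
Fix $\kappa>1$. The families $\kappa\varphi$ and $\varphi/\kappa$ are admissible too, and \eqref{e:compare} gives
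\begin{align*}
e^{W(\varphi)}&\le\mathcal M(\kappa\varphi)^{1/\kappa}\,e^{\cK(\kappa\varphi)/\kappa+C^*\Delta+o(b)},\\
\mathcal M(\varphi/\kappa)&\le e^{W(\varphi)/\kappa}\,e^{-\cK(\varphi/\kappa)+C^*\Delta+o(b)}.
\end{align*}
Take expectations, and apply H\"older's inequality and Proposition \ref{p:negl}. This yields
$$
\kappa\,\cK(\varphi/\kappa)-o(b)\le\log\E e^{W(\varphi)}\le\cK(\kappa\varphi)/\kappa+o(b).
$$
For $\kappa\le2$, both main terms equal $\cK(\varphi)+O((\kappa-1)b)$. It remains to let $\kappa\downarrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:LDP}]
Fix $f\in C(E)$. For $K<j\le K+N$, define $f_j$ to be zero outside $U$, and set
$$
f_j\big(g_{-t}\exp(rv)z\big):=f\big((j-K-1+t)/N,\,v\big)\quad\text{on }U.
$$
The point $\bar y_{K+1}$ has law $\mu$, and $\int f\,d\Xi_{r,N}(\bar y_{K+1})=\sum_jf_j(\bar y_j)$. By \eqref{e:shadow}, this sum lies between $W((f_j^{-\delta}))$ and $W((f_j^{+\delta}))$.

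The uniform continuity of $f$ and \eqref{e:U} give $\int(f_j^{+2\delta}-f_j^{-2\delta})\,d\mu=o(m)$. Hence both families are admissible, and for both of them $\cK=(\Lambda(f)+o(1))b$. Proposition \ref{p:laplace} yields
$$
b^{-1}\log\int\exp\Big(\int_Ef\,d\Xi_{r,N}\Big)d\mu\to\Lambda(f).
$$
The choice $f\equiv1$ gives exponential tightness, because bounded sets of measures on the compact space $E$ are relatively compact.

By \cite[Corollary 4.6.14]{DZ}, an exponentially tight family in a locally convex space satisfies an LDP if its limiting logarithmic moment generating function is finite and G\^ateaux differentiable. The rate function is then good and equals the Legendre transform. We apply this in the space of signed measures on $E$ with the weak topology, and restrict to the closed subset $M_+(E)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:count}]
Apply the contraction principle to $\rho\mapsto\rho(E)$. By Jensen's inequality, the minimum of $\mathcal H(\rho\,|\,\nu)$ subject to $\rho(E)=\beta$ is attained at $\rho=\beta\nu$, and it equals $I(\beta)$.
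\end{proof}

\subsection{Proofs of Theorem \ref{t:dim} and Theorem \ref{t:avoid}}\label{s:proofdim}

The main step is the construction of many orbits with a prescribed frequency of visits. The center $z$ is non-periodic until the proof of Theorem \ref{t:avoid}.

\begin{proposition}\label{p:lower}
Fix $\beta\ge0$. There is $\vep_r\to0$ such that the set of $x$ for which all limit points of $\cN_r(x,N)/N$ lie in $[(\beta-\vep_r)m,(\beta+\vep_r)m]$ has codimension at most $(I(\beta)+\vep_r)m/\lambda$. For $\beta=0$, the same bound holds for the set of points without any visit.
\end{proposition}

\begin{proof}
We use the conventions $0^0=1$ and $0\log0=0$.

\smallskip
\emph{Step 1: a change of measure in one block.} Define
$$
\omega(x):=\P_x(\xi_j=1\text{ for some }1\le j\le J),\qquad X_*:=\{x\text{ low}:\ \omega(x)\le1/16\}.
$$
By stationarity, $\int\omega\,d\mu\le C^*mJ$, so $\mu(X_*)\to1$. For low $x$, \eqref{e:one} and Lemma \ref{l:equi}$(ii)$ give
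\begin{equation}\label{e:omega}
\E_x\omega(x_K)\le C^*mJ,\qquad \P_x(x_K\notin X_*)\le C^*mJ .
\end{equation}

Let $x\in X_*$ and $S:=\sum_{J<j\le K}\xi_j$. Let $\cB$ be the union of the following four events:
\begin{itemize}
\item $\xi_j=1$ for some $1\le j\le J$;
\item $S\ge2$;
\item $y_j\in U^\delta\setminus U^{-\delta}$ for some $J<j\le K$;
\item $x_K\notin X_*$.
\end{itemize}
Outside $\cB$, \eqref{e:shadow} shows that exactly $S$ of the points $\bar y_1,\dots,\bar y_K$ lie in $U$, whatever the later increments are. By \eqref{e:U}, \eqref{e:one}, \eqref{e:omega} and Proposition \ref{p:block}$(ii)$,
$$
\bar\vartheta:=\P_x(\cB)\le\omega(x)+o(mK)\le1/8 .
$$

With $\mathbf q:=(q_1,\dots,q_K)$, put
$$
\alpha:=\P_x(S\ge1\,|\,\mathbf q),\qquad \vartheta:=\P_x(\cB\,|\,\mathbf q),\qquad Z:=\E_x[\beta^S\one_{\cB^c}\,|\,\mathbf q].
$$
Lemma \ref{l:fast} gives $\alpha\le C^*rK$, and Proposition \ref{p:block}$(ii)$ gives
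\begin{equation}\label{e:alpha}
\E_x\alpha=(1+o(1))mK .
\end{equation}
In particular, $\E_x\alpha^2=o(mK)$. Since $S\le1$ on $\cB^c$, we have $Z=1+(\beta-1)\alpha+O(\vartheta)$, and $1/2\le Z\le2$ on $\{\vartheta\le1/4\}$. By Markov's inequality,
$$
\pi:=\P_x(\vartheta\le1/4)\ge1-4\bar\vartheta\ge1/2 .
$$
Define
$$
\widetilde\Theta:=\one\{\vartheta\le1/4\}\,\beta^S\one_{\cB^c}/Z,\qquad \Theta:=\widetilde\Theta/\pi .
$$
Then $\Theta$ is a probability density with respect to $\P_x$, it is bounded by $C^*$, and
\begin{equation}\label{e:marginal}
\E_x[\widetilde\Theta\,|\,\mathbf q]\le1 .
\end{equation}

Under the density $\Theta$, the vector $\mathbf q$ has its original law conditioned on $\{\vartheta\le1/4\}$. On this event,
\begin{gather*}
\log Z=(\beta-1)\alpha+O(\alpha^2+\vartheta),\qquad (\pi Z)^{-1}=1+O(\alpha+\vartheta+\bar\vartheta),\\
\P_x(S=1,\cB^c\,|\,\mathbf q)=\alpha+O(\vartheta).
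\end{gather*}
The complementary event has probability at most $4\bar\vartheta$. Therefore, by \eqref{e:alpha} and \eqref{e:omega},
\begin{equation}\label{e:means}
\begin{split}
\E_x[\Theta S]&=\beta mK+O(\omega(x))+o(mK),\\
\E_x[\Theta\log Z]&=(\beta-1)mK+O(\omega(x))+o(mK),\\
\log(1/\pi)&=O(\omega(x))+o(mK),\\
\E_x[\Theta\,\omega(x_K)]&=o(mK).
\end{split}
\end{equation}

\smallskip
\emph{Step 2: iteration.} Start from $x\in X_*$. Draw the increments of each block with the density $\Theta$ that belongs to the state at its beginning. This state always lies in $X_*$. Call the resulting law $\Q$, and let $S_i,Z_i,\pi_i,\Theta_i,\widetilde\Theta_i$ refer to block $i\ge0$.

We apply the strong law for bounded martingale differences. The last line of \eqref{e:means} shows that $\limsup_kk^{-1}\sum_{i<k}\omega(x_{iK})=o(mK)$, $\Q$-almost surely. The other three lines then give a deterministic $\vep=\vep(r)\to0$ such that, $\Q$-almost surely and for all large $k$,
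\begin{equation}\label{e:LLN}
\begin{gathered}
\Big|\sum_{i<k}S_i-\beta mKk\Big|\le\vep mKk,\qquad \prod_{i<k}\frac1{\pi_i}\le e^{\vep mKk},\\
\prod_{i<k}\frac{\beta^{S_i}}{Z_i}\le e^{(I(\beta)+\vep)mKk}.
\end{gathered}
\end{equation}
Choose $k_0$ so that the event $\Omega_0$ on which \eqref{e:LLN} holds for all $k\ge k_0$ has positive probability. Let $\sigma$ be the image under $\bar p_\infty$ of the restriction of $\Q$ to $\Omega_0$. For $\sigma$-almost every $p$, the point $px$ has the required frequency of visits. If $\beta=0$, it has no visit at all.

\smallskip
\emph{Step 3: the mass of a ball.} Keep $r$ fixed, and let $B\subset H$ be a ball of small radius $\varrho$. Put
$$
k:=\Big\lceil\frac{\log(1/\varrho)}{\lambda K}\Big\rceil,\qquad k':=\Big\lceil\frac{\log(1/\varrho)}{\lambda_0K}\Big\rceil\ge k\ge k_0 .
$$
Let $\tilde p$ be obtained from $\bar p_{k'K}$ by setting $w_i=0$ for all $i>kK$. As $\exp\mathfrak f$ is central and the metric is right-invariant, the distance from $\tilde p$ to $\bar p_\infty$ is at most
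$$
C^*(e^{-\lambda kK}+e^{-\lambda_0k'K})\le C^*\varrho .
$$
Let $B'$ be the ball concentric with $B$ of radius $(1+C^*)\varrho$. By \eqref{e:LLN},
$$
\sigma(B)\le e^{(I(\beta)+\vep)mKk+\vep mKk'}\;\E_x\Big[\one\{\tilde p\in B'\}\prod_{k\le i<k'}\widetilde\Theta_i\Big].
$$
Here $\widetilde\Theta_i:=0$ if $x_{iK}\notin X_*$.

The indicator does not depend on the $w$-variables of the blocks $k,\dots,k'-1$. We integrate these variables one block at a time, starting with the last. By \eqref{e:marginal}, each integration removes one factor $\widetilde\Theta_i$. The expectation is thus at most $\P_x(\tilde p\in B')$. This probability is at most $C^*\varrho^{\dim H}$, because $\tilde p$ is a left translate of $q_1$ by an element independent of $q_1$. Hence
$$
\sigma(B)\le C^*\varrho^{s},\qquad s:=\dim H-\frac{(I(\beta)+\vep)m}{\lambda}-\frac{\vep m}{\lambda_0}.
$$
Let $V\subset X$ be the Borel set in the proposition. By the mass distribution principle, $\dim\{p\in H:px\in V\}\ge s$ for every $x\in X_*$. By right-invariance, the same holds for every $x\in HX_*$.

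\smallskip
\emph{Step 4: slicing.} Let $\mathfrak u$ be a linear complement of $\mathfrak h$ in $\mathfrak g$. For any $x'\in X$, the map $(u,p)\mapsto p\exp(u)x'$ is a local diffeomorphism on the product of a small ball of $\mathfrak u$ with $H$. Since $\mu(X_*)>0$, Fubini's theorem gives $x'$ such that $\exp(u)x'\in HX_*$ for a set of $u$ of positive measure in that ball. Marstrand's slicing theorem \cite[Chapter 7]{Fa} states that a subset of $\R^{n}\times\R^{n'}$ has dimension at least $n+s$ if its fibers over a set of positive measure in $\R^n$ have dimension at least $s$. It gives $\dim V\ge\dim\mathfrak u+s$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}]
Apply Proposition \ref{p:lower} with a parameter slightly smaller than $\beta$ if $0<\beta\le1$, slightly larger than $\beta$ if $\beta>1$, and equal to $0$ if $\beta=0$. Since $I$ is continuous, we obtain
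$$
\limsup_{r\to0}\ m^{-1}\codim\mathcal S_r(\beta)\le I(\beta)/\lambda ,
$$
even for the smaller set in which $\liminf$ and $\limsup$ are interchanged.

For the reverse inequality we may assume $\beta\ne1$. Let $\beta<\beta'<1$, and put
$$
V_N:=\{x:\ \cN_r(x,N)\le\beta'mN\},\qquad \varrho_N:=r^2e^{-\lambda N}.
$$
Every point of $\mathcal S_r(\beta)$ lies in infinitely many $V_N$.

If $\dist(x,x')\le\varrho_N$, the two orbits stay $O(r^2)$-close up to time $N$. For $r'\in[r/2,2r]$, a visit of one orbit to $\Sigma_{r'}$ at a time $t\in[1,N-1]$ then produces a visit of the other to $\Sigma_{r'+C^*r^2}$ at a time $t+O(r^2)$. Distinct visits are at least one time unit apart, so
\begin{equation}\label{e:perturb}
\cN_{r-C^*r^2}(x',N)-4\le\cN_r(x,N)\le\cN_{r+C^*r^2}(x',N)+4 .
\end{equation}

Fix $\vep>0$. Corollary \ref{c:count} holds along all sequences with $r\to0$ and $b\to\infty$. Together with \eqref{e:perturb}, it shows that, for all small $r$ and then all large $N$,
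$$
\mu\big(V_N^{\varrho_N}\big)\le e^{-(I(\beta')-\vep)mN}.
$$
Consider a maximal $\varrho_N$-separated subset of the intersection of $V_N$ with a fixed compact set. It shows that this intersection is covered by $O(\varrho_N^{-d}e^{-(I(\beta')-\vep)mN})$ balls of radius $\varrho_N$. The $s$th powers of all these radii have a finite sum over $N$ when $s>d-(I(\beta')-\vep)m/\lambda$. Thus
$$
\codim\mathcal S_r(\beta)\ge(I(\beta')-\vep)m/\lambda .
$$
Let $r\to0$, and then $\vep\to0$ and $\beta'\to\beta$. For $\beta>1$, take $1<\beta'<\beta$, reverse the inequality in the definition of $V_N$, and use the upper bound in \eqref{e:perturb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:avoid}]
Write $\theta=\theta(z)$. Recall that \eqref{e:one} and Lemmas \ref{l:equi}--\ref{l:fast} hold for every center. We first prove that, for low $x$ and $S:=\sum_{J<j\le K}\xi_j$,
\begin{equation}\label{e:theta}
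\P_x(S\ge1)=(\theta+o(1))mK .
\end{equation}

As in O'Brien's formula for the extremal index \cite{OB}, we count the last visit of each cluster. Fix $n$ and put $U_n:=U\setminus\bigcup_{i=1}^na^{-i}U$. Let $y=g_{-t}\exp(rv)z$, with $v\in\mathbb B$ fixed, and with $t\in(0,1)$ fixed in continuous time. For periodic $z$,
$$
a^{kt_0}y=g_{-t}\exp\big(r\Ad(g_{t_0})^kv\big)z .
$$
So, for almost every $v$ and all small $r$, we have $a^iy\in U$ with $1\le i\le n$ exactly when $i=kt_0$ and $|\Pi^kv|<1$ for some $k$. For non-periodic $z$ there is no such $i$. By dominated convergence, $\mu(U_n)/m$ has a limit $\theta_n$ as $r\to0$, and $\theta_n\to\theta$ as $n\to\infty$.

Decompose $\{S\ge1\}$ according to the last $j\le K$ with $\xi_j=1$. By Lemma \ref{l:fast}, the probability that $\xi_j=\xi_{j+i}=1$ for some $n<i\le K$ is at most $C^*m(rK+e^{-\lambda n})$. Hence
\begin{align*}
\P_x(S\ge1)&=\sum_{J<j\le K-n}\P_x(\xi_j=1,\ \xi_{j+1}=\dots=\xi_{j+n}=0)\\
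&\qquad+O\big(nm+(rK+e^{-\lambda n})mK\big).
\end{align*}
By \eqref{e:shadow}, the $j$th event agrees with $\{y_j\in U_n\}$ unless $a^iy_j\in U^{c\delta}\setminus U^{-c\delta}$ for some $0\le i\le n$, where $c$ depends on $n$. By \eqref{e:U} and \eqref{e:one}, its probability is therefore $(\theta_n+o(1))m$. Letting $r\to0$ and then $n\to\infty$ proves \eqref{e:theta}.

Now run the proof of Proposition \ref{p:lower} with $\beta=0$, omitting the event $\{S\ge2\}$ from $\cB$ and using \eqref{e:theta} in place of \eqref{e:alpha}. Non-periodicity was used only at these two points. We still have $Z=1-\alpha+O(\vartheta)$, and $S=0$ wherever $\Theta>0$. The second line of \eqref{e:means} becomes
$$
\E_x[\Theta\log Z]=-\theta mK+O(\omega(x))+o(mK).
$$
Let $\mathcal V_r$ be the set of points without any visit to $\Sigma_r$. Steps 2--4 give
\begin{equation}\label{e:Vlower}
\codim\mathcal V_r\le(\theta+o(1))m/\lambda .
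\end{equation}

\emph{Proof of $(i)$.} For $x\in X_*$ and $k:=\lceil N/K\rceil$, Jensen's inequality and \eqref{e:means} give
$$
\log\P_x(\bar y_1,\dots,\bar y_{kK}\notin U)\ge-\E_\Q\sum_{i<k}\log\Theta_i\ge-(\theta+o(1))b-C^* .
$$
Integrating over $X_*$ proves the lower bound, since $\bar y_1$ has law $\mu$ under $\P$.

For the upper bound, fix $0<\vep<\theta$ and let $k:=\lfloor N/K\rfloor$. If $\bar y_1,\dots,\bar y_N\notin U$, then $y_j\notin U^{-\delta}$ for all $j\le N$. By \eqref{e:theta}, \eqref{e:U} and \eqref{e:one}, the interior of a low block contains an index $j$ with $y_j\in U^{-\delta}$ with conditional probability at least $(\theta-\vep)mK$. Successive conditioning gives
$$
\E\Big[\one\{y_j\notin U^{-\delta}\text{ for all }j\le kK\}\;e^{(\theta-\vep)mK(k-D_{k-1})}\Big]\le1 .
$$
Together with Lemma \ref{l:high}, this yields
$$
\mu\{\cN_r(\cdot,N)=0\}\le e^{-(\theta-\vep)(1-\vep)mKk}+e^{-(\vep-C^*m^2)k}.
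$$
The second term is negligible because $k/b\to\infty$. Letting $\vep\to0$ proves $(i)$.

\emph{Proof of $(ii)$.} A point within distance $\varrho_N$ of $\mathcal V_r$ has no visit to $\Sigma_{r-C^*r^2}$ during $[1,N-1]$. So the covering argument in the proof of Theorem \ref{t:dim} applies, with $(i)$ in place of Corollary \ref{c:count}. It gives the reverse of \eqref{e:Vlower}.

Finally, $\Sigma_r\subset B(z,r)$. Conversely, an orbit that lies in $B(z,r)$ at time $t$ meets $\Sigma_{r+C^*r^2}$ at a time $t+O(r)$. Hence
$$
a\,\mathcal V_{r+C^*r^2}\subset\mathcal S_r\subset\mathcal V_r .
$$
Since $a$ is a diffeomorphism and $m_{r+C^*r^2}/m_r\to1$, this proves $(ii)$.
\end{proof}

\end{document}
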